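\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}{Property}
\newtheorem{question}{Question}
\newcommand{\PPAD}{\textup{\textbf{PPAD}}}
\newcommand{\EOL}{\textup{\textsc{End-of-Line}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tO}{\widetilde O}
\newcommand{\HH}{\mathcal H}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\eps}{\epsilon}

\title{Tight Bounds on the Approximation and Smoothed Complexity\\ of Leontief Market Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the time needed to find an $\eps$-approximate equilibrium of an $n\times n$ Leontief exchange economy, under Gaussian or uniform perturbations of magnitude $\sigma\le1$, is
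\[
\exp\left(\min\left\{n,\ \frac{\sqrt n}{\sigma},\ \frac1{\eps\sigma}\right\}\cdot n^{\pm o(1)}\right).
\]
The upper bound is unconditional and holds with high probability whenever $\eps$ and $\sigma$ are at least inverse polynomial. The lower bound holds for all $\eps$ below a universal constant. It uses the recent PCP theorem for \PPAD\ and assumes the randomized exponential time hypothesis for \PPAD. The same reduction shows that approximation to constant accuracy is \PPAD-hard in the worst case. Without the PCP theorem, it shows that computing an equilibrium stays \PPAD-hard, under randomized reductions, at every constant noise level. Unless \PPAD\ is easy, these results refute both conjectures of Huang and Teng.
\end{abstract}

\section{Introduction}

A \emph{Leontief economy} is a pair of non-negative matrices $\mathbf E=(e_{ij})$ and $\mathbf D=(d_{ij})$. Trader $j$ brings $e_{ij}$ units of good $i$, and each unit of her utility requires $d_{ij}$ units of every good $i$. The supply of good $i$ is $s_i=\sum_je_{ij}$. At prices $p$, her income and her cost per unit of utility are
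\[
b_j(p)=\sum_ie_{ij}p_i,\qquad c_j(p)=\sum_id_{ij}p_i .
\]
Following Huang and Teng \cite{HT}, a utility vector $u\ge0$ and a price vector $p\ge0$ with $\sum_ip_i=1$ form an \emph{$\eps$-equilibrium} if
\begin{equation}\label{eq:def}
(1-\eps)b_j(p)\le u_jc_j(p)\le(1+\eps)b_j(p)\quad\text{for all }j,\qquad \mathbf Du\le(1+\eps)s .
\end{equation}
An \emph{equilibrium} is the case $\eps=0$.\footnote{Dividing row $i$ of both matrices by $s_i$ gives the unit supplies of \cite{HT}. We have cleared denominators, so a trader without income may have utility zero, as in \cite[Section 4.1]{HT}. An equilibrium then exists whenever no column of $\mathbf D$ is zero: add a small constant to all entries, apply Brouwer's theorem, and pass to the limit.}

In the \emph{smoothed model} \cite{ST,HT}, an adversary chooses $n\times n$ base matrices with entries in $[0,2]$. Each base entry $a$ is replaced by $\max\{a+\sigma\xi,0\}$, where $0<\sigma\le1$ and the variables $\xi$ are independent. They are either all uniform on $[-1,1]$ or all standard Gaussian. Our hard instances have base entries in $[0,1]$.

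Building on \cite{CSVY,CDT}, Huang and Teng proved that finding an $\eps$-equilibrium is \PPAD-hard for $\eps=n^{-\Theta(1)}$. They also ruled out smoothed time polynomial in $n$ and $1/\sigma$, unless \PPAD\ has efficient randomized algorithms. Their proof needs $\sigma$ to be inverse polynomial. They conjectured positive answers to the next two questions.

\begin{question}[Constant Accuracy?]\label{q1}
For every fixed $\eps>0$, can an $\eps$-equilibrium be found in polynomial time?
\end{question}

\begin{question}[Constant Perturbations?]\label{q2}
For every fixed $\sigma>0$, can an equilibrium be found in smoothed polynomial time?
\end{question}

To our knowledge, later work has not answered either question. Exact Leontief equilibria are FIXP-hard \cite{GMVY}, but the hardness results at constant accuracy concern other markets. Two-player games remain hard under sufficiently small constant noise \cite{BBHR}. That result does not pass through the reduction of \cite{CSVY}, whose zero blocks and identity endowment matrix are swamped by constant noise. Section~\ref{sec:remarks} gives more detail.

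We answer both questions in the negative. Theorem~\ref{thm:worst} gives \PPAD-hardness at a constant accuracy $\eps_0$. It uses the PCP theorem for \PPAD, which was conjectured in \cite{BPR} and is proved in a recent preprint \cite{OAI}. Theorem~\ref{thm:allsigma} gives hardness for \emph{every} $\sigma\le1$ and does not use that preprint. This leaves a quantitative question.

\begin{question}[Which Exponent?]
How does the smoothed complexity depend on $n$, $\eps$ and $\sigma$?
\end{question}

The answer is governed by
\[
\Lambda=\min\left\{n,\ \frac{\sqrt n}{\sigma},\ \frac1{\eps\sigma}\right\}.
\]
For $\eps\le\eps_0$, a perturbed economy can encode any \EOL\ instance of length $\Lambda/\log^{O(1)}n$ (Theorem~\ref{thm:lower}). Conversely, with high probability it has an $\eps$-equilibrium in which all but $\Lambda n^{o(1)}$ goods carry the same tiny price, so exhaustive search finds one in time $\exp(\Lambda n^{o(1)})$ (Theorem~\ref{thm:upper}). Constant noise therefore lowers the complexity of inverse-polynomial accuracy to $\exp(n^{1/2+o(1)})$, and under the exponential time hypothesis no further.

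The lower bound arranges the goods in about $1/\sigma$ blocks, and uses a Hadamard matrix to store up to $\min\{1/\eps,\sqrt n\}$ variables in each. We use three further ideas from earlier work. Replicating goods and traders to average out noise follows \cite{BBHR}. Routing wires through a fixed network is standard in PCP constructions \cite{PS}. The upper bound is a sample compression argument \cite{LW}, built from sampling as in \cite{LMM} and from the perceptron bound \cite{Nov}.

\section{Notations}

We write $z_+=\max\{z,0\}$, applied coordinatewise to vectors, and $\mathbf 1$ for the all-ones vector. For a function $f$ on the traders, $\av f$ is its average. Products and quotients of such functions are pointwise. The symbol $\lesssim$ hides absolute constants, and $\tO$ hides powers of $\log n$. An event is \emph{overwhelmingly likely} if it fails with probability $n^{-\omega(1)}$. In the smoothed model we treat entries as real numbers, as \cite{HT} does; all estimates leave room for rounding at a fine inverse-polynomial precision.

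\section{Approximate Solutions of Generalized Circuits}

A \emph{generalized circuit} \cite{CDT} has nodes with values in $[0,1]$ and may contain cycles. Each gate has at most two inputs $a,b$, and each node is the output of at most one gate. At tolerance $\tau_0$, the output of a gate must be within $\tau_0$ of the following value.
\begin{itemize}
\item Arithmetic gates: $\alpha$, $\alpha a$, $a$, $\min\{a+b,1\}$ or $(a-b)_+$, where $\alpha\in[0,1]$.
\item Comparison gates: $1$ if $a<b-\tau_0$, and $0$ if $a>b+\tau_0$.
\item AND, OR and NOT gates: the Boolean value, whenever it is determined by those inputs that are within $\tau_0$ of $0$ or $1$.
\end{itemize}
In all other cases the output is unconstrained. We use two known results.

\begin{theorem}[Rubinstein \cite{Rub}; Deligkas et al.\ \cite{DFHM}]\label{thm:gc}
For a constant $\tau_0\in(0,1/10)$, it is \PPAD-hard to satisfy all gates of a generalized circuit at tolerance $\tau_0$.
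\end{theorem}

\begin{theorem}[Quasilinear PCP for PPAD \cite{OAI}]\label{thm:pcp}
There are constants $\tau_0\in(0,1/10)$ and $\delta_0>0$, and a polynomial-time map from \EOL\ instances of length $\ell$ to generalized circuits of length $\ell\log^{O(1)}\ell$, with the following property. Any assignment that satisfies all but a $\delta_0$ fraction of the gates at tolerance $\tau_0$ yields a solution of the instance in polynomial time.
\end{theorem}

It is convenient to have a single kind of gate.

\begin{definition}[Threshold Systems]
A \emph{threshold system} with bound $W\ge1$ is a system of equations $x=(w-\mathbf Ax)_+$, where $0\le w_v\le W$ and $\mathbf A\ge0$ has all row and column sums at most $W$. A vector $x\ge0$ \emph{$\tau$-satisfies} equation $v$ if its two sides differ by at most $\tau$.
\end{definition}

\begin{lemma}\label{lem:sys}
Fix $\tau_0\in(0,1/10)$. A circuit with $g$ gates and fan-out at most $f$ can be converted into a threshold system with $\Theta(g)$ variables and $W=O(f)$. Each equation has at most two variables on its right side, and each variable occurs in $O(f)$ equations. For a constant $\tau>0$, any $x$ that $\tau$-satisfies all but $k$ equations yields an assignment satisfying all but $O(fk)$ gates.
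\end{lemma}

\begin{proof}
Every gate is satisfied by clipping to $[0,1]$ an affine function $L$ of its inputs, with coefficients $O(1/\tau_0)$. For comparison, OR, AND and NOT take $\frac12+(b-a)/\tau_0$, $4(a+b)-2$, $4(a+b)-6$ and $2-4a$. The clipped value is $(1-(1-L)_+)_+$.

Give each node $a$ a variable $x_a$ and a complement $\bar x_a=(1-x_a)_+$. Using complements, write $1-L$ as a constant minus a non-negative combination of two variables. If the constant is negative, replace it by zero. A gate with output $z$ becomes the two equations $t_z=(1-L)_+$ and $x_z=(1-t_z)_+$. Nodes that are not outputs get the equation $x_a=0$.

Assign $\min\{x_a,1\}$ to node $a$. If the equations of a gate, of its inputs and of their complements are $\tau$-satisfied, the output has error $O(\tau/\tau_0)$. Take $\tau$ to be a small multiple of $\tau_0^2$.
\end{proof}

\begin{corollary}\label{cor:sys}
There are constants $\tau_1,\delta_1,W$ such that \EOL\ at length $\ell$ reduces to $\tau_1$-satisfying all but $\delta_1m$ equations of a threshold system with $m$ variables and bound $W$. Each equation has $O(1)$ variables and each variable occurs $O(1)$ times. For any given $m_0\ge\ell\log^{O(1)}\ell$ we may take $m_0/2\le m\le m_0$.
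\end{corollary}

\begin{proof}
If the circuit of Theorem~\ref{thm:pcp} has $g$ gates, then at most $\delta_0g/2$ nodes have fan-out above $4/\delta_0$. Substitute $0$ for them and give up their gates. Apply Lemma~\ref{lem:sys} to the rest. Disjoint copies adjust the size, since some copy has at most the average fraction of failures.
\end{proof}

A \emph{$(B,S)$-layout} of a system divides its variables into $B$ \emph{blocks} of at most $S$ variables each. It also gives a directed multigraph on the blocks, with all in-degrees and out-degrees equal to an absolute constant $\Delta$. We require an edge from the block of $v'$ to the block of $v$ whenever $A_{vv'}>0$. Loops are allowed. Degrees at most $\Delta$ suffice, since edges can be added.

Every system with $m$ variables has a $(1,m)$-layout. Those of Corollary~\ref{cor:sys} also have a $(B,1)$-layout for any $B\ge m$. The next lemma interpolates between the two.

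\begin{lemma}[Routing]\label{lem:route}
Let $B$ and $S$ exceed a large constant. A system from Corollary~\ref{cor:sys} with $m$ at most a small constant times $BS/\log B$ can be extended to a system with a $(B,S)$-layout and $W=O(1)$. For some $\tau=\Omega(1/\log B)$, a vector that $\tau$-satisfies all but $k$ equations of the extension $\tau_1$-satisfies all but $O(k)$ original equations.
\end{lemma}

\begin{proof}
The Bene\v s network with $2^r$ rows has $2r+1$ columns and bounded degree, and routes every permutation of the rows along node-disjoint paths \cite{Lei}. Take the largest one with at most $B$ nodes, and use its nodes as blocks. Join the last node of each row to the first. Spread the original variables evenly over the first column.

The dependencies form a bipartite multigraph on the rows, of degree at most a small constant times $S$. By K\H onig's theorem it splits into that many matchings. Route each matching. Replace each dependency by a chain of $2r$ relay variables along its path, each with equation $x_{\rm new}=(W+1-x_{\rm old})_+$. No block receives more than $S$ variables.

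If the equation of the source and those of the relays are $\tau$-satisfied, the chain copies its source with error $O(r\tau)$, because its length is even. Each failed equation thus spoils $O(1)$ original equations.
\end{proof}

\section{Leontief Market Equilibria: Approximation and Smoothed Complexity}

This section gives the reduction and the main theorems. The three lemmas on which they rest are proved in Sections~\ref{sec:approx}--\ref{sec:sparse}.

\subsection{Reduction from Threshold Systems to LEONTIEF}

Take a threshold system with a $(B,S)$-layout, and let $\tau,\delta\in(0,1)$. For a small absolute constant $c_0$, put
\[
\theta=c_0\min\{\tau,\delta\}/W,\qquad \gamma=\theta^4,
\]
and let $h$ be the power of two in $[S/\theta,2S/\theta)$. Pad each block to exactly $h$ variables with \emph{dummies}, whose equation is $x_v=1$. There are now $N=Bh$ variables.

The economy has one good for each variable and $2h$ traders for each block. In each block, give the variables $v$ distinct non-constant rows $H_v$ of a Hadamard matrix of order $2h$ whose first row is constant. View $H_v$ as a $\pm1$ function on the traders of that block. For $z\in\mathbb R^N$ define a function $\HH z$ on the traders by
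\[
\HH z=\frac1h\sum_{v\in\beta}z_vH_v\qquad\text{on block }\beta .
\]
Let $\mathcal X$ be the set of $x\in\mathbb R^N_+$ with mean $1$. For $x\in\mathcal X$ let $y_\beta$ be the mean of $x$ on block $\beta$. On the traders of $\beta$, define
\begin{align}
c(x)&=\frac{1+y_\beta}2+\frac\gamma2\HH(x-\mathbf 1),\label{eq:c}\\
b(x)&=1+\gamma W\sum_{\beta'\to\beta}(y_{\beta'}-1)+\frac\gamma2\HH(w-\mathbf 1-\mathbf Ax).\label{eq:b}
\end{align}
The \emph{ideal economy} has $c(x^v)$ as row $v$ of $\mathbf D$ and $b(x^v)$ as row $v$ of $\mathbf E$, where $x^v$ is $N$ times the $v$th unit vector. Both maps are affine, so at prices $x/N$ the costs and incomes are $c(x)$ and $b(x)$. Regularity of the block graph gives $\av{b(x)}=\av{c(x)}=1$.

All entries lie in $[1/3,2B]$. Indeed, $|\HH(x-\mathbf 1)|\le1+y_\beta$, so $c(x)$ is within a factor $1\pm\gamma$ of $(1+y_\beta)/2$. Also $|\HH\mathbf Ax^v|\le BW$, and this function vanishes outside the out-neighbors of the block of $v$. On those out-neighbors the sum in \eqref{eq:b} contributes at least $\gamma W(B-\Delta)$. If $B=1$, all entries are $1\pm O(\gamma W)$.

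We next isolate the consequence of equilibrium that survives noise. For $x\in\mathcal X$ and a set $Z$ of goods, put
\[
\nu_Z(x)=N^{-1/2}+\|x_Z/N\|_2+\|x_{Z^c}/N\|_1,\qquad \nu(x)=\min_Z\nu_Z(x).
\]

\begin{definition}
A point $x\in\mathcal X$ is \emph{$(\eps,\eta)$-stable} if every $x'\in\mathcal X$ with $c(x')\le3c(x)$ satisfies
\begin{equation}\label{eq:stable}
\Big\langle \frac{b(x)\,c(x')}{c(x)}\Big\rangle-1\ \le\ 4\eps+\eta\Big(\nu(x)+\nu(x')+\av{(b(x)-2)_+}\Big).
\end{equation}
\end{definition}

If $(u,x/N)$ is an $\eps$-equilibrium of the ideal economy and $\eps\le1/2$, then $x$ is $(\eps,0)$-stable. To see this, weight the supply constraints by $x'$ to get $\av{u\,c(x')}\le1+\eps$, and use $u\ge(1-\eps)b(x)/c(x)$.

\begin{lemma}[Stable Prices Solve the System]\label{lem:decode}
Suppose that $x$ is $(\eps,\eta)$-stable, where
\begin{equation}\label{eq:cond}
\eps+\eta/\sqrt N\le\theta^{16}/h\qquad\text{and}\qquad\eta\le\theta^8 .
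\end{equation}
Then $x$ $\tau$-satisfies all but $\delta BS$ of the non-dummy equations.
\end{lemma}

\begin{theorem}[Constant Accuracy Is Hard]\label{thm:worst}
There is a constant $\eps_0>0$ such that finding an $\eps_0$-equilibrium of an $n\times n$ Leontief economy with positive entries is \PPAD-hard. An \EOL\ instance of length $\ell$ reduces to an economy with $n=\ell\log^{O(1)}\ell$.
\end{theorem}

\begin{proof}
Use Corollary~\ref{cor:sys} with a $(B,1)$-layout, where $B/2\le m\le B$. Take $\tau=\tau_1$ and $\delta=\delta_1/2$. Then $\theta$ and $h$ are constants. Put $\eps_0=\theta^{16}/(2h)$ and apply Lemma~\ref{lem:decode} with $\eta=0$. Duplicating each good makes the economy square, and we add the prices of the two copies when decoding.
\end{proof}

\subsection{Lower Bounds in the Smoothed Model}

Let $n=2NK$. We make $2K$ copies of each good and $K$ copies of each trader of the ideal economy. The \emph{aggregate} of a price vector is the point $x\in\mathcal X$ in which $x_v$ is $N$ times the total price of the copies of $v$.

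\begin{lemma}[Noise Preserves Stability]\label{lem:noise}
Suppose that $B=1$ or $B\le1/(3\sigma)$. In polynomial time one can compute $n\times n$ base matrices with entries in $[0,1]$ for which the following holds with probability $1-o(1)$. For every $\eps\le1/2$, the aggregate of every $\eps$-equilibrium of the perturbed economy is $(\eps,\eta)$-stable, with $\eta=\tO(K^{-1/2})$.
\end{lemma}

Note that $\eta/\sqrt N=\tO(n^{-1/2})$. This is the source of the $\sqrt n$ in $\Lambda$.

\begin{theorem}[Every Noise Level Is Hard]\label{thm:allsigma}
Fix $\kappa>0$ and $\sigma\in(0,1]$. Finding an $n^{-\kappa}$-equilibrium of the perturbed economy is \PPAD-hard under randomized reductions. Hence neither such an equilibrium nor an exact one can be found in smoothed polynomial time, unless every problem in \PPAD\ has a randomized polynomial-time algorithm.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sys} to a circuit from Theorem~\ref{thm:gc}, obtaining $m$ variables and $W=O(m)$. Use the $(1,m)$-layout and $\delta=1/(2m)$. Then $1/\theta$, $h$ and $N$ are polynomial in $m$, so \eqref{eq:cond} holds for $\eps=n^{-\kappa}$ when $K$ is a large enough polynomial in $m$. By Lemmas~\ref{lem:noise} and~\ref{lem:decode}, with probability $1-o(1)$ every $\eps$-equilibrium satisfies all gates.

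The reduction draws the noise itself and can verify the answer. An algorithm with polynomial expected time stops within twice that time with probability at least $1/2$.
\end{proof}

\begin{theorem}[Lower Bound]\label{thm:lower}
There is a constant $C$ such that the following holds for all powers of two $n$, all $0\le\eps\le\eps_0$ and all $0<\sigma\le1$. An \EOL\ instance of length at most $\Lambda/\log^Cn$ can be mapped, in time polynomial in $n$, to a pair of $n\times n$ base matrices. With probability $1-o(1)$ over the perturbation, every $\eps$-equilibrium yields a solution of the instance in polynomial time.
\end{theorem}

\begin{proof}
Put $\omega=\max\{\eps,n^{-1/2}\}$, so that $\Lambda=\min\{n,1/(\sigma\omega)\}$. Let $L$ be a large fixed power of $\log n$. We may assume $\Lambda\ge L^3$, as otherwise the claim is vacuous for large $C$. Round $B$ and $h$ down to powers of two.

If $\omega\ge L^{-2}$, use the $(B,1)$-layout of Theorem~\ref{thm:worst} with $B=\min\{1/(3\sigma),n/L\}$. It holds $m=\Omega(\Lambda/L^2)$ variables, and $\eps\le\theta^{16}/(2h)$.

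If $\omega<L^{-2}$, take $h=1/(\omega L)$ and $S=\Theta(\theta h)$. Put $B^*=\min\{1/(3\sigma),n/(hL)\}$, so that $\Lambda=\Theta(hLB^*)$.
\begin{itemize}
\item If $B^*\le L$, use a $(1,S)$-layout with $m=\Theta(S)$.
\item If $B^*>L$, use Lemma~\ref{lem:route} with $B=B^*$, $m=\Theta(BS/\log B)$, and $\tau,\delta=\Theta(1/\log n)$.
\end{itemize}

In every case $m\ge\Lambda/\log^{O(1)}n$, $\theta=\Omega(1/\log n)$ and $K=\Omega(L)$. Thus \eqref{eq:cond} holds once $L$ is a large enough power of $\log n$. Combine Corollary~\ref{cor:sys} with Lemmas~\ref{lem:noise} and~\ref{lem:decode}.
\end{proof}

\subsection{A Matching Algorithm}\label{sec:alg}

Fix constants $C,\alpha>0$, and let $n^{-C}\le\eps,\sigma\le1$. In this subsection and in Section~\ref{sec:sparse} we write
\[
M=\lceil n^\alpha\rceil,\qquad \delta=\eps\sigma/n,\qquad \omega=\max\{\eps,n^{-1/2}\}.
\]
Let $(\mathbf E,\mathbf D)$ be a perturbation of arbitrary base matrices. For the analysis only, draw independent $\zeta_i$ with density $\frac12e^{-|z|}$, and form the \emph{auxiliary economy}
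\[
e^\circ_{ij}=\exp(\eps\zeta_i/M)\,e_{ij}+\delta,\qquad d^\circ_{ij}=d_{ij}+\delta^3 .
\]
Its entries are positive, so it has an equilibrium. Let $T_p(k)$ be the total price of all goods other than the $k$ most expensive.

\begin{lemma}[Prices Decay]\label{lem:decay}
Let $R\ge1$, and let $k\ge RM^5/(\sigma\omega)$ be an integer. With probability $1-o(1)$, every equilibrium of the auxiliary economy satisfies
\[
T_p(Mk)\le\max\{\delta^4,\ T_p(k)/R\}.
\]
\end{lemma}

\begin{theorem}[Upper Bound]\label{thm:upper}
Fix $C,\kappa>0$, and let $n^{-C}\le\eps,\sigma\le1$. There is an algorithm with running time $\exp(O(\Lambda n^\kappa))$ that, for any base matrices, finds an $\eps$-equilibrium of the perturbed economy with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Let $I$ be a large integer constant, and put $\alpha=(8C+4)/I^2$ and $R=M^I$. Apply Lemma~\ref{lem:decay} $I$ times, starting at $k=\lceil RM^5/(\sigma\omega)\rceil$ and multiplying $k$ by $M$ each time. Since $R^{-I}\le\delta^4$, an auxiliary equilibrium $(u,p)$ has $T_p(t)\le\delta^4$ for
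\[
t=\min\{n,\ O(M^{2I+5}/(\sigma\omega))\}.
\]
For large $I$ this is $O(\Lambda n^{\kappa/2})$.

It is overwhelmingly likely that all entries of $\mathbf E$ and $\mathbf D$ are $\tO(1)$, that all their row and column averages are at least $\sigma/10$, and that $\exp(\eps\zeta_i/M)=1\pm o(\eps)$ for all $i$. Form $\tilde p$ as follows. Keep the $t$ largest prices, discarding any below $\delta^4/n$. Round them down to powers of $1-\eps/10$. Then add $\delta^2/n$ to the price of every good. We obtain
\begin{align*}
c_j(\tilde p)&\ge(1-\eps/10)\big(c_j(p)-\tO(\delta^4)\big)+\delta^2\sigma/10\ \ge\ (1-\eps/10)\,c_j^\circ(p),\\
b_j(\tilde p)&\le b_j(p)+\tO(\delta^2)\ \le\ (1+\eps/10)\,b^\circ_j(p).
\end{align*}
So $\tilde u=b(\tilde p)/c(\tilde p)$ is at most $(1+\eps/4)u$, and $\mathbf D\tilde u\le(1+\eps/4)s^\circ\le(1+\eps)s$. After normalizing $\tilde p$, this is an $\eps$-equilibrium.

There are $n^{O(t)}$ vectors of the form $\tilde p$. The algorithm tests them all.
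\end{proof}

\begin{corollary}[The Smoothed Exponent]
Assume that, for every $\kappa>0$, no randomized algorithm solves \EOL\ at length $\ell$ in time $\exp(\ell^{1-\kappa})$. Let $\sigma=n^{-a}$ and $\eps=\eps_0n^{-b}$ for constants $a,b\ge0$. Consider algorithms that find an $\eps$-equilibrium with probability at least $1/2$, for all base matrices. The infimum of the $\lambda\ge0$ for which such an algorithm runs in time $\exp(O(n^\lambda))$ is
\[
\min\{1,\ a+1/2,\ a+b\}.
\]
\end{corollary}

This is immediate from Theorems~\ref{thm:lower} and~\ref{thm:upper}. The assumption follows from the randomized form of the exponential time hypothesis for \PPAD\ \cite{BPR}.

\section{The Approximation Analysis}\label{sec:approx}

We now prove Lemma~\ref{lem:decode}. Fix the stable point $x$, and write $b=b(x)$ and $c=c(x)$. For a function on the traders, $\av\cdot_\beta$ and $\|\cdot\|_\beta$ are its mean and root mean square on block $\beta$. For a vector indexed by goods, we use $\mean_\beta$ and $|\cdot|_\beta$. The average over blocks is $\avg_\beta$. Implicit constants do not depend on $c_0$, which is chosen last. Recall that $\theta W\le c_0$.

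Orthogonality of the Hadamard rows gives
\[
\av{\HH z}_\beta=0,\qquad \av{\HH z\cdot\HH z'}_\beta=\mean_\beta(zz')/h .
\]
Let $b_\beta=\av b_\beta$ and $c_\beta=\av c_\beta=(1+y_\beta)/2$. Since $|c-c_\beta|\le\gamma c_\beta$, any functions $f,g$ satisfy
\begin{equation}\label{eq:weight}
\Big|\av{fg/c}_\beta-\av{fg}_\beta/c_\beta\Big|\le2\gamma\|f\|_\beta\|g\|_\beta/c_\beta .
\end{equation}
Because $b$, $c$ and $c'=c(x')$ have mean $1$, the left side of \eqref{eq:stable} equals $\av{(b-c)(c'-c)/c}$.

An approximate equilibrium may put a very large price on a few goods. We therefore measure deviations by a function that is quadratic near zero and linear at infinity. Put
\begin{gather*}
a_0=\gamma/\sqrt h,\qquad a_\beta=\|c-1\|_\beta,\qquad m_\beta=\sum_{\beta'\to\beta}a_{\beta'},\\
F(a)=\frac{a^2}{1+a},\qquad \Psi=a_0^2+\avg_\beta F(a_\beta).
\end{gather*}
The first condition in \eqref{eq:cond} reads $\eps+\eta/\sqrt N\le\theta^8a_0^2$. From \eqref{eq:c},
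\begin{equation}\label{eq:a}
4a_\beta^2=(y_\beta-1)^2+a_0^2|x-\mathbf 1|_\beta^2,\qquad c_\beta\le1+a_\beta\le4c_\beta .
\end{equation}
The operator norm of $\mathbf A$ is at most $W$, so $|\mathbf Ax|_\beta\le W\sum_{\beta'\to\beta}|x|_{\beta'}\lesssim W(1+m_\beta/a_0)$. Thus \eqref{eq:b} gives
\begin{equation}\label{eq:bb}
|b_\beta-1|\le2\gamma Wm_\beta,\qquad \|b-1\|_\beta\lesssim W(a_0+m_\beta).
\end{equation}

\begin{property}[The Error Terms Are Small]\label{p:err}
Let $Z$ be the union of the blocks with $a_\beta\le1$. Then
\[
\eta\big(\nu_Z(x)+\av{(b-2)_+}\big)\lesssim\theta^8W^2\Psi .
\]
\end{property}

\begin{proof}
On the blocks of $Z$, \eqref{eq:a} gives $|x|_\beta^2\lesssim1+F(a_\beta)/a_0^2$. On the others, $y_\beta\lesssim F(a_\beta)$. Hence $\nu_Z(x)\lesssim N^{-1/2}\Psi/a_0^2+\Psi$.

Next, $(b-2)_+\le\min\{|b-1|,(b-1)^2\}$, so $\av{(b-2)_+}_\beta\le2F(\|b-1\|_\beta)$. The function $F$ is increasing, and $F(\lambda a)\le\lambda^2F(a)$ for $\lambda\ge1$. By \eqref{eq:bb} and the degree bound, $\av{(b-2)_+}\lesssim W^2\Psi$. Now use \eqref{eq:cond}.
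\end{proof}

\begin{property}[Approximate Price Uniformity]\label{p:unif}
$\Psi\lesssim W^2a_0^2$.
\end{property}

\begin{proof}
Apply \eqref{eq:stable} to $x'=\mathbf 1$. Here $c'=1\le3c$ and $\nu(x')\le2N^{-1/2}$. By Property~\ref{p:err},
\begin{equation}\label{eq:t1}
\av{(c-1)^2/c}\le\av{(b-1)(c-1)/c}+O(\theta^6\Psi).
\end{equation}
The left side is at least $\bar F/2$, where $\bar F=\avg_\beta F(a_\beta)$. For the right side,
\[
\av{(b-1)(c-1)}_\beta=(b_\beta-1)(c_\beta-1)+\frac{a_0^2}4\mean_\beta\big[(w-\mathbf 1-\mathbf Ax)(x-\mathbf 1)\big].
\]
The term $-(\mathbf Ax)x$ is non-positive because $\mathbf A\ge0$. The last mean is therefore at most
\[
W|x-\mathbf 1|_\beta+\mean_\beta(\mathbf Ax)\lesssim W(a_\beta/a_0+1+m_\beta).
\]
Together with \eqref{eq:weight}--\eqref{eq:bb}, this gives
\[
\av{(b-1)(c-1)/c}_\beta\lesssim(\gamma Wm_\beta+Wa_0)\frac{a_\beta}{1+a_\beta}+Wa_0^2(1+m_\beta).
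\]
For $a,a'\ge0$ we have
\[
\frac{a'a}{1+a}\le F(a)+F(a'),\qquad \frac a{1+a}\le\sqrt{F(a)},\qquad a\le1+F(a).
\]
Averaging over blocks in \eqref{eq:t1} yields
\[
\bar F\lesssim\theta^6\Psi+\gamma W\bar F+Wa_0\sqrt{\bar F}+Wa_0^2(1+\bar F).
\]
The coefficients $\theta^6$, $\gamma W$ and $Wa_0^2$ are at most $c_0$, so $\bar F\lesssim W^2a_0^2$.
\end{proof}

Call a block \emph{typical} if $a_\beta+m_\beta\le a_0/\theta$. By Property~\ref{p:unif} and Markov's inequality, all but an $O(W^2\theta^2)$ fraction of the blocks are typical. Define $x'$ to equal $x$ on the other blocks. On a typical block, let $x'$ be the Euclidean projection of $w-\mathbf Ax$ onto $\{z\ge0:\mean_\beta z=y_\beta\}$. Then $x'\in\mathcal X$, and on such a block $x'=(w-\mathbf Ax-\lambda_\beta\mathbf 1)_+$ for some number $\lambda_\beta$.

\begin{property}[Approximate Projection]\label{p:proj}
$\avg_\beta|x'-x|_\beta^2\lesssim\theta^4$.
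\end{property}

\begin{proof}
Let $r=w-\mathbf Ax-x$. Then $b-c=b_\beta-c_\beta+\frac\gamma2\HH r$ and $c'-c=\frac\gamma2\HH(x'-x)$.

On a typical block, $c_\beta\in[1/2,2]$. By \eqref{eq:bb}, $\|b-c\|_\beta\lesssim Wa_0/\theta$, and hence $|r|_\beta\lesssim W/\theta$. Since $x'$ is the projection of $x+r$ onto a convex set containing $x$,
\[
\mean_\beta\big[r(x'-x)\big]\ge|x'-x|_\beta^2,\qquad |x'-x|_\beta\le|r|_\beta .
\]
By \eqref{eq:weight},
\begin{align*}
\av{(b-c)(c'-c)/c}_\beta&\ge\frac{a_0^2}{4c_\beta}\Big(|x'-x|_\beta^2-O(\gamma W/\theta)\,|x'-x|_\beta\Big)\\
&\ge\frac{a_0^2}{16}|x'-x|_\beta^2-O(\theta^4a_0^2).
\end{align*}
The other blocks contribute zero.

The functions $c$ and $c'$ have the same block means, so $c'\le3c$ and \eqref{eq:stable} applies. Typical blocks lie in $Z$, so $\nu(x')\le\nu_Z(x)+O(N^{-1/2}W/\theta)$. By Properties~\ref{p:err} and~\ref{p:unif}, the right side of \eqref{eq:stable} is $O(\theta^8a_0^2(W^4+W/\theta))=O(\theta^4a_0^2)$.
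\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decode}]
On a typical block, $x'$ has mean $1\pm2\theta^3$. At least a $1-\theta$ fraction of its variables are dummies, and for these $x'_v=(1-\lambda_\beta)_+$. For the rest, $0\le x'_v\le(W-\lambda_\beta)_+$. It follows that $|\lambda_\beta|=O(\theta W)\le\tau/2$.

Equation $v$ in a typical block is thus $\tau$-satisfied unless $|x_v-x'_v|>\tau/2$. By Property~\ref{p:proj}, this happens for $O(N\theta^4/\tau^2)=O(BS\theta^3/\tau^2)$ variables. The other blocks contain $O(W^2\theta^2BS)$ non-dummy variables. For small $c_0$ the total is at most $\delta BS$.
\end{proof}

\section{The Perturbation Analysis}

We now prove Lemma~\ref{lem:noise}. The function $f(a)=\mathbb E(a+\sigma\xi)_+$ is continuous and increasing, with $f(0)\le0.4\sigma$ and $f(1)\ge1$. Let $\mu\ge1/(2B)$ be the reciprocal of the largest ideal entry. By the hypothesis on $B$, all ideal entries multiplied by $\mu$ lie in $[0.4\sigma,1]$. Apply $f^{-1}$ to these products to obtain the base entries.

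Now divide the perturbed matrices by $\mu$, which does not affect \eqref{eq:def}. Row $i$ of $\mathbf E$ becomes its ideal row plus a vector $X_i$. Row $i$ of $\mathbf D$ becomes its ideal row plus a vector $Y_i$. The entries of these vectors are independent and centered. They are sub-Gaussian with constant $O(1)$, because $\sigma/\mu\le2$. We use standard tail bounds for such variables \cite{Ver}.

Write $X(p)=\sum_ip_iX_i$, and define $Y(p)$ likewise. A \emph{type} is the set of copies of one ideal good or trader.

\begin{property}[Uniform Noise Bounds]\label{p:noise}
For some $\eta_0=\tO(K^{-1/2})$, the following hold with probability $1-o(1)$ for every price vector $p$ with aggregate $x$.
\begin{enumerate}
\item[(a)] If $\psi$ is constant on trader types and $|\psi|\le1$, then $|\av{\psi X(p)}|$, $|\av{\psi Y(p)}|$ and $|\av{\psi X(p)Y(p)}|$ are at most $\eta_0\nu(x)$.
\item[(b)] $|X(p)|$ and $|Y(p)|$ are $\tO(1)$ pointwise. The mean of $Y(p)$ over any trader type is at most $\eta_0$ in absolute value.
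\item[(c)] If $p$ is constant on types of goods, then $|Y(p)|\le\eta_0$ pointwise and $\av{|Y(p)|}\le\eta_0\nu(x)$.
\end{enumerate}
\end{property}

\begin{proof}
For (a), convexity lets us assume that $\psi$ is one of $4^N$ sign patterns. Condition on $Y$, whose entries are $\tO(1)$. Let $\phi$ be one of the $(n+1)4^N$ functions $\psi$ and $\psi Y_{i'}$.

The numbers $z_i=\av{\phi X_i}$ are independent and sub-Gaussian with scale $\tO(n^{-1/2})$. For a fixed set of $N$ goods, $\sum z_i^2=\tO(N/n)$ except with probability $n^{-10N}$. By a union bound, for every $\phi$ the $N$ largest $|z_i|$ have Euclidean norm at most $\eta_0$. The remaining ones are then at most $\eta_0/\sqrt N$.

Summing prices within types can only increase a Euclidean norm. So $|\sum_ip_iz_i|\le\eta_0\nu_Z(x)$ for every $Z$. The choice $\phi=\psi$ gives the first bound, and the second is symmetric. The third follows by averaging the bounds for $\phi=\psi Y_{i'}$ with weights $p_{i'}$.

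Part (b) follows from a union bound for the rows $X_i,Y_i$ and from convexity.

For (c), average the rows $Y_i$ within each type of good. The resulting $N\times n$ matrix has independent sub-Gaussian entries of scale $O(K^{-1/2})$. Its largest entry is $\tO(K^{-1/2})$ and its operator norm is $O(\sqrt{n/K})$. Apply the norm bound to $x_Z/N$ and the entry bound to $x_{Z^c}/N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Let $(u,p)$ be an $\eps$-equilibrium with aggregate $x$. Write $b=b(x)$ and $c=c(x)$ for the ideal quantities, and $X=X(p)$, $Y=Y(p)$. The actual incomes and costs are $b+X\ge0$ and $c+Y\ge0$. The function $1/z$ lies above its tangent at $c$, so
\[
u\ge(1-\eps)\,l,\qquad\text{where}\quad l=(b+X)\Big(\frac1c-\frac Y{c^2}\Big).
\]
This also holds for a trader whose actual cost is zero, since her income is then zero.

Let $x'\in\mathcal X$ have $c'=c(x')\le3c$. Let $q$ be the price vector that is constant on types and has aggregate $x'$. Weighting the supply constraints by $q$ gives
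\[
\av{l\,(c'+Y(q))}\le(1+4\eps)\big(1+\av{X(q)}\big)\le1+4\eps+3\eta_0\nu(x').
\]
The left side equals
\[
\Big\langle\frac{bc'}c\Big\rangle+\Big\langle\frac{c'}cX\Big\rangle-\Big\langle\frac{c'}{c^2}XY\Big\rangle-\Big\langle\frac{bc'}{c^2}Y\Big\rangle+\av{l\,Y(q)} .
\]
We bound the last four terms using $1/c\le3$ and $c'/c\le3$. Put $e=\av{(b-2)_+}$.

The second and third terms are $O(\eta_0\nu(x))$ by (a). In the fourth, split $b=\min\{b,2\}+(b-2)_+$. Parts (a) and (b) then bound it by $O(\eta_0(\nu(x)+e))$. Finally, $|l|\le\tO(1)(1+(b-2)_+)$ by (b), so (c) bounds the fifth term by $\tO(\eta_0)(\nu(x')+e)$. This proves \eqref{eq:stable} with $\eta=\tO(\eta_0)$.
\end{proof}

\section{The Sparsity Analysis}\label{sec:sparse}

We now prove Lemma~\ref{lem:decay}. The notation is that of Section~\ref{sec:alg}, and other letters are reused. We work in the auxiliary economy and omit the superscript $\circ$. Write $d_i$ for row $i$ of $\mathbf D$. We may assume $Mk<n$.

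The plan is as follows. If many goods have substantial prices, then a short description produces a utility vector that nearly exhausts all of them and exceeds no comparable supply. For any one description, the noise makes this exponentially unlikely.

A \emph{description} consists of
\begin{enumerate}
\item[(i)] a non-negative vector $\hat p$ with at most $2k$ non-zero entries, and a number $\varphi>0$;
\item[(ii)] a list of $k$ numbers;
\item[(iii)] a sequence of at most $k$ goods, each with a sign.
\end{enumerate}
All numbers have $O(\log n)$ bits. So there are $n^{O(k)}$ descriptions, and each \emph{names} at most $3k$ goods. Given a description, put
\[
\hat u_j=\frac{b_j(\hat p)}{c_j(\hat p)+\varphi},\qquad \rho_j^2=\frac{\varphi}{c_j(\hat p)+\varphi}.
\]
Let $J$ be the set of the $k$ traders with the largest $\hat u_j$, breaking ties by index. Define
\[
a_j=1+\min\{\hat u_j,\ \min_{j'\in J}\hat u_{j'}\},\qquad U=\sum_ja_j,\qquad G=\sigma\omega U,\qquad w=G/M^2 .
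\]

We build a vector $v$. Start from $\hat u$, with the entries in $J$ replaced by list (ii). For each signed good $i$ in (iii), add $\pm\frac w{2G}(d_{ij}\rho_j^2a_j)_j$. At the start and after every step, raise each $v_j$ to at least $\max\{0,a_j/2-1\}$.

All these quantities depend only on the description and on the rows of the named goods. They satisfy
\begin{equation}\label{eq:av}
\rho_j\le1,\qquad 1\le a_j\le U/k,\qquad v_j\ge0,\qquad 1+\min\{v_j,a_j\}\ge a_j/2 .
\end{equation}
For a good $i$, let
\[
Q_i=\sum_jd_{ij}^2\rho_j^2a_j,\qquad V_i=d_i\cdot v-s_i .
\]
Call $i$ a \emph{near tie} if $Q_i\le G$ and $-2w\le V_i\le w$. Call it a \emph{violation} if $Q_i\le2G$ and $V_i>w$.

\begin{property}[Compression]\label{p:comp}
Suppose that all entries are $\tO(1)$, and that an equilibrium $(u,p)$ has $T_p(Mk)>\max\{\delta^4,T_p(k)/R\}$. Then some description has at least $Mk/2$ near ties and no violation.
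\end{property}

\begin{proof}
Write $T=T_p(k)$, $b_j=b_j(p)$ and $c_j=c_j(p)$. Let $\varphi$ be a power of two in $[TM/k,2TM/k]$.

\emph{Sampling.} Keep the $k$ largest prices. Draw $k$ of the other goods independently, in proportion to price, and give each draw weight $T/k$. Each draw contributes at most $\tO(\varphi/M)$ to any income or cost. By Bernstein's inequality, some outcome $\hat p$ satisfies, for all $j$,
\[
|c_j(\hat p)-c_j|\le o(1)\sqrt{\varphi(c_j+\varphi)},\qquad |b_j(\hat p)-b_j|\le o(1)\sqrt{\varphi(b_j+\varphi)} .
\]
As $T>\delta^4$, these bounds survive rounding to $O(\log n)$ bits. With $\tilde u_j=b_j/(c_j+\varphi)$, they imply
\[
c_j(\hat p)+\varphi=(1\pm o(1))(c_j+\varphi),\qquad |\hat u_j-\tilde u_j|\le o(1)\rho_j(1+\tilde u_j).
\]

Define a target $u^*$ by $u^*_j=u_j$ for $j\in J$ and $u_j^*=\tilde u_j$ otherwise. Then $u^*\le u$ and $u_j^*\ge a_j/2-1$. For $j\notin J$ we also have $u^*_j\le2a_j$. Let list (ii) record $u_j$, for $j\in J$, to within $\rho_j$. This takes $O(\log n)$ bits, since $u_j$ and $1/\rho_j$ are polynomially bounded. The initial $v$ then has $|v_j-u_j^*|\le\rho_ja_j$ for all $j$.

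\emph{Correction.} Use the Euclidean norm $\|z\|^2=\sum_jz_j^2/(\rho_j^2a_j)$. Initially $\|v-u^*\|^2\le U$. The vector $(d_{ij}\rho_j^2a_j)_j$ has squared norm $Q_i$, and its inner product with $z$ is $d_i\cdot z$.

Suppose some good has $Q_i\le2G$ and $|d_i\cdot(v-u^*)|>w$. A step with this good and the appropriate sign lowers $\|v-u^*\|^2$ by at least $w^2/(2G)$. Raising coordinates to their lower bounds does not increase the distance, because $u^*$ obeys those bounds. Hence after at most $2GU/w^2=2M^4/(\sigma\omega)\le k$ steps,
\begin{equation}\label{eq:fit}
|d_i\cdot(v-u^*)|\le w\qquad\text{whenever }Q_i\le2G .
\end{equation}
These steps form sequence (iii). Since $d_i\cdot u^*\le d_i\cdot u\le s_i$, there is no violation.

\emph{Counting near ties.} Let $\bar p>0$ be the $(Mk)$th largest price. Put $q_i=\min\{p_i,\bar p\}/T'$, where $T'=Mk\bar p+T_p(Mk)$. Then $q$ is a probability vector supported on goods of positive price, and
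\[
q_i\le\frac1{Mk},\qquad T'>\frac TR,\qquad \sum_iq_id_{ij}\le\frac{c_j}{T'} .
\]
We have $c_j\rho_j^2\le2\varphi$. For $j\notin J$ we have $c_j(u_j-u_j^*)=\varphi u_j^*\le2\varphi a_j$. Therefore both $\sum_iq_iQ_i$ and $\sum_iq_i\,d_i\cdot(u-u^*)$ are at most
\[
\tO(U\varphi/T')=\tO(UMR/k)=\tO(G/M^4).
\]
By Markov's inequality, the goods with $Q_i\le G$ and $d_i\cdot(u-u^*)\le w$ carry at least half the mass of $q$. So at least $Mk/2$ of them have positive price. By Walras' law these satisfy $d_i\cdot u=s_i$, and \eqref{eq:fit} makes them near ties.
\end{proof}

\begin{property}[Near Ties Come with Violations]\label{p:hazard}
Fix a description and the rows of its named goods. Every other good $i$ satisfies
\[
\Pr[i\text{ is a near tie}]\le3\Pr[i\text{ is a violation}]+1/n .
\]
\end{property}

\begin{proof}
We modify the randomness of good $i$ so that a near tie becomes a violation. The density of the modified law will be at most $3$ times the original. Both statements may fail with probability $n^{-\omega(1)}$, which the term $1/n$ absorbs. It is overwhelmingly likely that $\exp(\eps\zeta_i/M)\in[1/2,2]$ and that all $|\xi|\le\log n$.

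\emph{Case $\omega=n^{-1/2}$.} Select each of the $2n$ noise variables of good $i$ independently with probability $\pi=\omega/M$. Make the selected ones positive in $\mathbf D$ and negative in $\mathbf E$, keeping their absolute values.

Let $\varsigma=1$ for a variable with this favored sign, and $\varsigma=-1$ otherwise. The new law has density $\prod(1+\pi\varsigma)\le\exp(\pi\sum\varsigma)$ with respect to the old one. Under the new law it is overwhelmingly likely that $\pi\sum\varsigma=2n\pi^2+\tO(\pi\sqrt n)=o(1)$.

Base entries are non-negative, so a change of sign moves the clipped entry by between $\sigma|\xi|$ and $2\sigma|\xi|$. Every such move increases $V_i$. Let $\chi_j$ indicate that the noise of $d_{ij}$ changes sign and has $|\xi|\ge1/2$. Define $\chi'_j$ in the same way for $e_{ij}$. These events are independent, and each has probability at least $\pi/4$. The increase in $V_i$ is at least
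\[
\frac\sigma4\sum_j\big(\min\{v_j,a_j\}\chi_j+\chi_j'\big).
\]
By \eqref{eq:av}, the sum has mean at least $\pi U/8$, and each independent term is at most $U/k$. Since $\pi k\ge M^4$, Chernoff's bound makes it overwhelmingly likely that the increase is at least $\sigma\pi U/64=G/(64M)>3w$.

Similarly, it is overwhelmingly likely that the selected $j$ have $\sum a_j=O(\pi U)$. By the triangle inequality, $\sqrt{Q_i}$ then grows by at most $\tO(\sigma\sqrt{\pi U})=o(\sqrt G)$. So a near tie becomes a violation.

\emph{Case $\omega=\eps$.} Replace $\zeta_i$ by $\zeta_i-1$. The density changes by a factor of at most $e$, and $Q_i$ is unchanged. Apply the Chernoff bound above to the events $\xi\ge1/2$, which have probability at least $1/4$. It shows that, overwhelmingly likely, $d_i\cdot v+s_i\ge\sigma U/64$ before the change.

At a near tie $d_i\cdot v\le s_i+w$, so $s_i-n\delta\ge\sigma U/200$. The change lowers $s_i$ by
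\[
(1-e^{-\eps/M})(s_i-n\delta)\ge\frac G{400M}>3w .
\]
Again the near tie becomes a violation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Fix a description and condition on its named rows. The other goods are independent. Give such a good the weight $4/3$ if it is a near tie, $0$ if it is a violation, and $1$ otherwise. By Property~\ref{p:hazard}, each weight has expectation at most $1+1/n$. So their product has expectation at most $e$.

By Markov's inequality, the probability of at least $Mk/2$ near ties and no violation is at most $e\,(3/4)^{Mk/2-3k}$. Since $M\ge n^\alpha$, the sum of this bound over the $n^{O(k)}$ descriptions is $o(1)$. It is overwhelmingly likely that all entries are $\tO(1)$, so Property~\ref{p:comp} completes the proof.
\end{proof}

\section{Remarks and Open Questions}\label{sec:remarks}

\subsection{Related Hardness Results}

Chen, Paparas and Yannakakis \cite{CPY} proved hardness at inverse-polynomial accuracy for CES markets, and for markets that mix linear traders with a non-monotone family of utilities. Rubinstein \cite{Rub} reached constant accuracy for the latter, with two-sided market clearing. Deligkas, Fearnley, Hollender and Melissourgos \cite{Fisher1} reached constant clearing error for separable piecewise-linear concave utilities.

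The closest predecessor of Theorem~\ref{thm:worst} is their later work \cite{Fisher2}. It allows approximately optimal bundles, as \eqref{eq:def} does, and derives constant hardness for separable utilities from the PCP conjecture for \PPAD. It also shows that the conjecture is necessary for a broad class of those markets.

The closest predecessor of Theorem~\ref{thm:allsigma} is the theorem of Boodaghians, Brakensiek, Hopkins and Rubinstein \cite{BBHR}, for two-player games with noise below a universal constant. Nearly matching bounds for constant-error two-player Nash equilibria are due to \cite{LMM,Rub16}.

\subsection{Open Questions}

Theorems~\ref{thm:worst} and~\ref{thm:lower} depend on the preprint \cite{OAI}, while Theorems~\ref{thm:allsigma} and~\ref{thm:upper} do not. The constant $\eps_0$ inherits the unspecified constants of that preprint and is very small. We have not been able to decide what happens for large $\eps$.

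\begin{question}[Large Errors?]
Is finding an $\eps$-equilibrium \PPAD-hard for every constant $\eps<1$?
\end{question}

Our lower bounds apply to exact equilibria and to expected running time. Our algorithm reaches any inverse-polynomial accuracy, and it succeeds with high probability.

\begin{question}[Exact Equilibria in Expected Time?]
For constant $\sigma$, can an exact equilibrium be found in expected time $\exp(n^{1/2+o(1)})$?
\end{question}

\begin{thebibliography}{99}\small
\bibitem{BPR} Y. Babichenko, C. Papadimitriou, A. Rubinstein. Can almost everybody be almost happy? ITCS 2016.
\bibitem{BBHR} S. Boodaghians, J. Brakensiek, S. Hopkins, A. Rubinstein. Smoothed complexity of 2-player Nash equilibria. FOCS 2020.
\bibitem{CDT} X. Chen, X. Deng, S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. J. ACM, 2009.
\bibitem{CPY} X. Chen, D. Paparas, M. Yannakakis. The complexity of non-monotone markets. J. ACM, 2017.
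\bibitem{CSVY} B. Codenotti, A. Saberi, K. Varadarajan, Y. Ye. Leontief economies encode nonzero sum two-player games. SODA 2006.
\bibitem{DFHM} A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. J. ACM, 2024.
\bibitem{Fisher1} A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Constant inapproximability for Fisher markets. EC 2024.
\bibitem{Fisher2} A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Fisher markets with approximately optimal bundles and the need for a PCP theorem for PPAD. arXiv:2604.27276, 2026.
\bibitem{GMVY} J. Garg, R. Mehta, V. Vazirani, S. Yazdanbod. Settling the complexity of Leontief and PLC exchange markets under exact and approximate equilibria. STOC 2017.
\bibitem{HT} L.-S. Huang, S.-H. Teng. On the approximation and smoothed complexity of Leontief market equilibria. arXiv:cs/0602090, 2006.
\bibitem{Lei} F. T. Leighton. \emph{Introduction to Parallel Algorithms and Architectures}. Morgan Kaufmann, 1992.
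\bibitem{LMM} R. Lipton, E. Markakis, A. Mehta. Playing large games using simple strategies. EC 2003.
\bibitem{LW} N. Littlestone, M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem{Nov} A. Novikoff. On convergence proofs on perceptrons. Symposium on the Mathematical Theory of Automata, 1962.
\bibitem{OAI} OpenAI. The PCP-for-PPAD conjecture: a quasilinear reduction. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{PS} A. Polishchuk, D. Spielman. Nearly-linear size holographic proofs. STOC 1994.
\bibitem{Rub16} A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. FOCS 2016.
\bibitem{Rub} A. Rubinstein. Inapproximability of Nash equilibrium. SIAM J. Comput., 2018.
\bibitem{ST} D. Spielman, S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. J. ACM, 2004.
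\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
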